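\documentclass[a4paper]{amsproc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remarki}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\R}{\mathscr{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{{\bar{\mathfrak{p}}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\q}{\mathbf{q}}
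\newcommand{\exsel}{\widetilde{H}_f}
\newcommand{\derco}{\widetilde{\mathbf{R}\Gamma}_f}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\neko}{Nekov\'a\v{r}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}

\title{On a $p$-adic converse theorem for elliptic curves of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime of split multiplicative reduction for an elliptic curve $A/\Q$. Under two hypotheses on $A[p]$ we prove
\[
\rank_{\Z}A(\Q)=3\ \text{ and }\ \#\sha(A/\Q)_{p^\infty}<\infty
\ \ \Longrightarrow\ \ \ord_{(2,1,1)}L_p(f_\infty/K,k,s,r)=6 .
\]
Here $L_p(f_\infty/K)$ is the three-variable $p$-adic $L$-function of Skinner and Urban, and $K$ ranges over an infinite set of imaginary quadratic fields, with at most $24$ exceptions. Six is the order predicted by the $p$-adic Birch and Swinnerton-Dyer conjecture. The non-vanishing of the $p$-adic regulator is proved, not assumed.
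\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A converse theorem for an elliptic curve $A/\Q$ starts from the rank of $A(\Q)$ and the finiteness of $\sha(A/\Q)_{p^\infty}$, and recovers the order of vanishing of an $L$-function. In rank at most one such theorems are known for the complex $L$-function. Venerucci \cite{Ve1} proved one in rank one, when $A$ has split multiplicative reduction at $p$. His argument has two halves. He first determines the exact order of vanishing of a $p$-adic $L$-function attached to the Hida family of $A$ and to an auxiliary imaginary quadratic field. He then passes to the complex $L$-function by a formula of Bertolini and Darmon \cite{BD07}.

In higher rank each half meets an obstacle. The second would need a Gross--Zagier formula for higher derivatives. The first needs the non-vanishing of a $p$-adic regulator. In the cyclotomic direction this is Schneider's conjecture \cite{Sc}, which is open even in rank one. Venerucci avoids it because the regulator in the weight direction is, in rank one, the square of the formal logarithm of a point. In higher rank that regulator involves the weight pairing between two rational points, which is not known to be non-zero.

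This note removes the first obstacle in rank three. It does not remove the second: we prove nothing about the order of vanishing of the complex $L$-function, and we do not prove Schneider's conjecture.

\subsection*{The main result}
Let $A/\Q$ have conductor $N_A$, invariant $j_A$, and split multiplicative reduction at the odd prime $p$. We keep the two hypotheses of \cite{Ve1}:
\begin{itemize}
\item[1.] the $G_\Q$-module $A[p]$ is irreducible;
\item[2.] there is a prime $\ell\neq p$ with $\ell\,\Vert\,N_A$ and $p\nmid\ord_\ell(j_A)$.
\end{itemize}
Fix such an $\ell$. Call an imaginary quadratic field $K$ \emph{admissible} if
\begin{itemize}
\item[$\bullet$] its discriminant is prime to $6N_A$;
\item[$\bullet$] $\ell$ is inert in $K$, and the other prime factors of $N_A$ split;
\item[$\bullet$] the $L$-function of the quadratic twist $A^K/\Q$ has a simple zero at $s=1$.
\end{itemize}
These are the auxiliary fields used in \cite{Ve1}. There are infinitely many of them when $A$ has root number $-1$. For an admissible $K$, let $L_p(f_\infty/K,k,s,r)$ be the $p$-adic $L$-function of Skinner and Urban \cite{SU} attached to the Hida family $f_\infty$ of $A$. It has a weight variable $k$, a cyclotomic variable $s$ and an anticyclotomic variable $r$. The point $(2,1,1)$ corresponds to the central value $L(A/K,1)$.

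\begin{thA}
Assume hypotheses 1 and 2. Suppose that $\rank_\Z A(\Q)=3$ and that $\sha(A/\Q)_{p^\infty}$ is finite. Then there are infinitely many admissible fields, and for all of them, with at most $24$ exceptions,
\[
\ord_{(2,1,1)}L_p(f_\infty/K,k,s,r)=6=\rank_\Z A(K)+2 .
\]
For these fields the three-variable $p$-adic height pairing on the extended Mordell--Weil group of $A/K$ is non-degenerate, and the leading form of $L_p(f_\infty/K)$ is a non-zero multiple of its determinant.
\end{thA}

The summand $2$ counts the exceptional zeros \cite{MTT}, one for each prime of $K$ above $p$. Theorem A turns the finiteness of $\sha(A/\Q)_{p^\infty}$ into a statement about a $p$-adic $L$-function.

\begin{thB}
Assume hypotheses 1 and 2, and that $A(\Q)$ contains three independent points. The following are equivalent.
\begin{itemize}
\item[(a)] $\rank_\Z A(\Q)=3$ and $\sha(A/\Q)_{p^\infty}$ is finite.
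\item[(b)] $\ord_{(2,1,1)}L_p(f_\infty/K)=6$ for some admissible $K$.
\item[(c)] $\ord_{(2,1,1)}L_p(f_\infty/K)=6$ for infinitely many admissible $K$.
\end{itemize}
\end{thB}

\subsection*{Outline of the proof}

\subsubsection*{Step I: the leading term}
\neko's theory \cite{Ne} gives a bilinear form on the extended Selmer group of $A/K$, depending linearly on a tangent vector at $(2,1,1)$. Its determinant $\Reg_K$ is a homogeneous polynomial in three variables. The theorems of Skinner--Urban, Kato and Skinner show that $\Reg_K$ is, up to a non-zero constant, the first term of $L_p(f_\infty/K)$ which can be non-zero. This step is valid in any rank and follows familiar lines. The problem is to show that $\Reg_K\neq0$.

\subsubsection*{Step II: exceptional zero formulae}
The rows and columns of the two Tate periods can be computed locally, as in \cite{Ve1,Ve2}. Eliminating them leaves a form on $A(K)$ made of three pieces: a height pairing $h$, a skew-symmetric weight pairing $\omega$, and the square $z\otimes z$ of the formal logarithm. The coefficient of $z\otimes z$ varies with the weight. So in place of the single form $h$ we may use the whole pencil $h+X\,z\otimes z$.

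\subsubsection*{Step III: transcendence}
Let $P_1,P_2,P_3\in A(\Q)$ be independent. For $R\in A(K)$, the numbers $z(R)$ and $h(P_i,R)$ are the coordinates of the logarithm of an algebraic point on one semi-abelian variety of dimension four. Transcendence theory then gives two facts. First, $h$ is not a multiple of $z\otimes z$ on $A(\Q)$. Second, a non-zero $p$-adic combination of the $P_i$ is $h$-orthogonal to the generator $R_K$ of $A^K(\Q)$ for at most $24$ fields $K$.

\subsubsection*{Step IV: conclusion of the proof}
We cannot decide whether $\omega$ vanishes on $A(\Q)$, and we do not need to. If it does not, it has rank two. If it does, the first fact shows that the pencil has rank at least two. In either case at most one line in $A(\Q)\otimes\Q_p$ is left unpaired, and this line does not depend on $K$. By the second fact, the anticyclotomic variable pairs it with $R_K$ for almost all $K$.

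\begin{remarki}
Each of the three variables is used, and so is the exceptional zero. In odd rank $\rho$ the same plan needs a form of rank at least $\rho-1$ on $A(\Q)$. Proposition \ref{trans} supplies this for $\rho=3$ but not for $\rho\geq5$.
\end{remarki}

\subsection*{Recent related results}
The rank one converse was proved in many cases by Skinner \cite{Sk20}, W.~Zhang \cite{Zh} and Venerucci \cite{Ve1}. A proof for every elliptic curve over $\Q$ and every prime, in Selmer corank at most one, has been announced in \cite{OAI}. We do not use it. In rank two, Castella and Hsieh \cite{CH} study the non-vanishing of generalised Kato classes, and Calonge Fabregat \cite{Ca} studies the $p$-adic Birch and Swinnerton-Dyer conjecture for CM curves. We know of no published theorem giving the exact order of vanishing of $L_p(f_\infty/K)$ for curves of rank three without a hypothesis on heights.

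Several ideas are borrowed. The pairing in the weight and cyclotomic variables is Venerucci's height-weight pairing \cite{Ve2}; other several-variable regulators appear in \cite{BSV,Di}. The description of heights by semi-abelian varieties goes back to Mazur and Tate \cite{MT}. The anticyclotomic pairing between $A(\Q)$ and $A^K(\Q)$ underlies the conjectures of \cite{BD96} and the shadow lines of Mazur and Rubin, see \cite{BCLMN}. Transcendence was first applied to $p$-adic heights by Bertrand \cite{Be}, for CM curves. Proposition \ref{trans} is a $p$-adic case of Waldschmidt's theorem on analytic subgroups \cite{Wa}; we include a short proof by Laurent's interpolation determinants \cite{La}.

\section{Hida theory and the theorem of Skinner--Urban}\label{sec1}

Throughout, $A$ and $p$ satisfy hypotheses 1 and 2, and $K$ is admissible. Fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$. It singles out a prime $\p$ of $K$ above $p$, and maps $K$ into $\Q_p$. Let $\tau$ be the non-trivial automorphism of $K$, and $\pb=\tau\p$. Let $\Phi:\Gm^{\mathrm{an}}\to A^{\mathrm{an}}$ be the Tate uniformisation over $\Q_p$, with kernel $q_A^\Z$.

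Fix a sufficiently large finite extension $L/\Q_p$ as in \cite[\S\S1--2]{Ve1}. Since $K\subset\Q_p$, it can be chosen independently of $K$. Put $V=V_p(A)\otimes_{\Q_p}L$. The map $\Phi$ gives an exact sequence of $G_{\Q_p}$-modules
\[
0\to V^+=L(1)\to V\to V^-=L\to0 ,
\]
whose class is the Kummer class of $q_A$.

\subsection{The Hida family}
We recall the following from \cite[\S\S1 and 3.1]{Ve1}. Let $\I$ be the branch of the Hida family through the newform $f$ of $A$. It is a normal domain, finite over $\mathcal O_L\llbracket1+p\Z_p\rrbracket$. Write $[\gamma]\in\I$ for the image of $\gamma\in1+p\Z_p$. The form $f$ defines a prime $\p_f$ of $\I$. The ring $\I_{\p_f}$ is a discrete valuation ring with residue field $L$, and $[\gamma]-1$ is a uniformiser for any $\gamma\neq1$.

Let $T_{\mathbf f}$ be Hida's representation, free of rank two over $\I$. Let $\Theta=[\chi_{\mathrm{cy}}]^{1/2}$ and $\mathbb T_{\mathbf f}=T_{\mathbf f}\otimes\Theta^{-1}$. There is a perfect skew-symmetric pairing $\pi:\mathbb T_{\mathbf f}\otimes\mathbb T_{\mathbf f}\to\I(1)$. At $p$ the representation $T_{\mathbf f}$ has a rank one submodule $T_{\mathbf f}^+$ with unramified quotient $T_{\mathbf f}^-$, on which Frobenius acts by $\mathbf a_p\equiv1\bmod\p_f$. At $\p_f$ these objects specialise to $V$, to $V^\pm$ and to a non-zero multiple of the Weil pairing.

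\subsection{The three-variable $p$-adic $L$-function}
Let $\Gamma_K$ be the Galois group of the $\Z_p^2$-extension of $K$. Put $\I_K=\I\llbracket\Gamma_K\rrbracket$, and let $\varepsilon:G_K\to\I_K^\times$ be the tautological character. Choose a finite set $S$ of primes of $K$ as in \cite[\S2.2]{Ve1}; it contains the divisors of $N_A$ and of the discriminant. Let $\LL\in\I_K$ be the $p$-adic $L$-function of Skinner and Urban, without the Euler factors at the primes of $S$ not dividing $p$.

Let $\R$ be the localisation of $\I_K$ at the prime generated by $\p_f$ and the augmentation ideal of $\Gamma_K$. It is a regular local ring of dimension three, with maximal ideal $\m$ and residue field $L$. The Mellin transform identifies its completion with $L\llbracket k-2,s-1,r-1\rrbracket$. It sends $\LL$ to $L_p(f_\infty/K,k,s,r)$, up to the missing Euler factors, which do not vanish at $(2,1,1)$. The order of vanishing in Theorem A is therefore the $\m$-adic order of $\LL$.

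Let $\R\to\R_{\mathrm{cy}}$ be the restriction to the line $k=2$, $r=1$. The discrete valuation ring $\R_{\mathrm{cy}}$ is the localisation of the cyclotomic Iwasawa algebra at its augmentation ideal. By the factorisation recalled in \cite[\S2.2]{Ve1}, the image $\LL_{\mathrm{cy}}$ of $\LL$ satisfies
\begin{equation}\label{factor}
\ord\LL_{\mathrm{cy}}=\ord_{s=1}L_p(A/\Q,s)+\ord_{s=1}L_p(A^K/\Q,s),
\end{equation}
where on the right are the $p$-adic $L$-functions of \cite{MTT}.

\subsection{Two results from Iwasawa theory}
Write $(-)^*$ for the Pontrjagin dual. Put $\mathbb A=T_{\mathbf f}\otimes_\I\I_K^*(\varepsilon^{-1})$, and define $\mathbb A_v^\pm$ likewise for $v\mid p$. Let $X$ and $X^{\mathrm{str}}$ be the Pontrjagin duals of the kernels of
\[
H^1(G_{K,S},\mathbb A)\to\prod_{v\mid p}H^1(I_v,\mathbb A_v^-)
\quad\text{and}\quad
H^1(G_{K,S},\mathbb A)\to\prod_{v\mid p}H^1(K_v,\mathbb A_v^-),
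\]
where $I_v$ is the inertia group.

\begin{theo}[Skinner--Urban]\label{su}
For every height one prime $\mathfrak a$ of $\I_K$, one has $\ord_{\mathfrak a}\LL\leq\length_{\mathfrak a}X$.
\end{theo}

This is \cite[Theorem 3.26]{SU}, in the form stated in \cite[\S2.4]{Ve1}. Its hypotheses hold: $A[p]$ is absolutely irreducible and $p$-distinguished, $p$ splits in $K$, the inert part of $N_A$ is the prime $\ell$, and $A[p]$ is ramified at $\ell$ by hypothesis 2.

For $B\in\{A,A^K\}$, let $X_B^{\mathrm{str}}$ be the dual of the strict Greenberg Selmer group of $B$ over the cyclotomic $\Z_p$-extension of $\Q$, localised to $\R_{\mathrm{cy}}$. After this localisation, the conditions imposed at finitely many primes other than $p$ make no difference.

\begin{theo}[Kato, Skinner--Urban, Skinner]\label{cyc}
The module $X_B^{\mathrm{str}}$ has finite length, and $\ord_{s=1}L_p(B/\Q,s)=\length X_B^{\mathrm{str}}+1$.
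\end{theo}

Indeed, both curves are split multiplicative at $p$ and satisfy hypotheses 1 and 2. By \cite[Theorem A]{Sk16}, the dual of the non-strict Selmer group is torsion, with characteristic ideal generated by $L_p(B/\Q)$. By the surjectivity of the restriction maps proved in \cite[\S2.3]{Sk16}, the non-strict group modulo the strict one is the group of unramified local classes at $p$. Its dual has length one over $\R_{\mathrm{cy}}$.

\section{The leading term via \neko's duality}\label{sec2}

\subsection{Selmer complexes}
Our references are \cite[Chapter 6]{Ne} and \cite[\S5.1]{Ve1}. Let $Y$ be a representation of $G_{K,S}$ with $G_{K_v}$-submodules $Y_v^+$ for $v\mid p$, and put $Y_v^+=0$ for the other $v\in S$. The Selmer complex is
\[
\derco(Y)=\mathrm{Cone}\Big(C^\bullet(G_{K,S},Y)\oplus\bigoplus_{v\in S}C^\bullet(K_v,Y_v^+)\to\bigoplus_{v\in S}C^\bullet(K_v,Y)\Big)[-1],
\]
with cohomology $\exsel^i(Y)$. For $v\nmid p$ the complex $C^\bullet(K_v,V)$ is acyclic. Hence $\exsel^i(V)$ does not depend on $S$, and the cup product attached to $\pi$ gives perfect pairings
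\[
\cup:\exsel^i(V)\times\exsel^{3-i}(V)\to H^3_c(G_{K,S},L(1))=L .
\]
Since $V^{G_K}=0$, only $\exsel^1(V)$ and $\exsel^2(V)$ are non-zero. Let $n$ be their common dimension. There is an exact sequence
\begin{equation}\label{extended}
0\to\bigoplus_{v\mid p}H^0(K_v,V^-)\xrightarrow{\ \partial\ }\exsel^1(V)\to\Sel_p(A/K)\otimes_{\Q_p}L\to0,
\end{equation}
where $\Sel_p(A/K)\subset H^1(K,V_p(A))$ is the usual Selmer group. By the theorem of Gross--Zagier and Kolyvagin, $A^K(\Q)$ has rank one and $\sha(A^K/\Q)$ is finite. Therefore
\begin{equation}\label{n}
n=3+\dim_{\Q_p}\Sel_p(A/\Q).
\end{equation}

\subsection{The three-variable height pairing}
The Kummer dual of $\mathbb A$ is $\mathbf T=\mathbb T_{\mathbf f}\otimes_\I\I_K(\psi)$, with $\psi=\varepsilon\Theta^{-1}$. The complex $\derco(\mathbf T)\otimes\R$ has bounded, finitely generated cohomology. It is thus perfect, as $\R$ is regular. Its formation commutes with quotients by regular sequences, so its derived reduction modulo $\m$ is $\derco(V)$. Its minimal free model is therefore
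\begin{equation}\label{model}
\big[\R^n\xrightarrow{\ \mathsf M\ }\R^n\big],\qquad\mathsf M\equiv0\bmod\m,
\end{equation}
placed in degrees $1$ and $2$.

A tangent vector is a morphism of $L$-algebras $\xi:\R\to L[\epsilon]$, where $\epsilon^2=0$. Tangent vectors correspond to pairs $\xi=(\kappa,\lambda)\in L\times\Hom(\Gamma_K,L)$, through the rules
\[
[\gamma]\mapsto1+\epsilon\kappa\log\gamma,\qquad\psi\mapsto1+\epsilon\lambda .
\]
The representation $V_\xi=\mathbf T\otimes_\xi L[\epsilon]$ is an extension of $V$ by itself. Let $\beta_\xi:\exsel^1(V)\to\exsel^2(V)$ be the connecting map. It is the derivative of $\mathsf M$ along $\xi$, so it is linear in $\xi$. Define
\[
\dia{x,y}_\xi=\beta_\xi(x)\cup y,\qquad\Reg_K(\xi)=\det\dia{-,-}_\xi ,
\]
the determinant being taken in a basis of $\exsel^1(V)$. Then $\Reg_K$ is a form of degree $n$ in $\xi$, that is, an element of $\m^n/\m^{n+1}$. The pairing is called non-degenerate if $\Reg_K\neq0$.

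\subsection{The leading term}

\begin{proposition}\label{leading}
One has $\LL\in\m^n$, and $\LL\equiv c\cdot\Reg_K\bmod\m^{n+1}$ for some $c\in L^\times$.
\end{proposition}

\begin{proof}
The assertion holds for $\det\mathsf M$, because the cup product is perfect. We show that $\det\mathsf M$ is a unit times $\LL$.

\neko's duality identifies $\exsel^2(\mathbf T)$ with the dual of the extended Selmer group of $\mathbb A$. As in \cite[\S5.2]{Ve1}, this gives an exact sequence
\begin{equation}\label{dualseq}
0\to X^{\mathrm{str}}\to\exsel^2(\mathbf T)\to\bigoplus_{v\mid p}H^0(K_v,\mathbb A_v^-)^* .
\end{equation}

The kernel of the surjection $X\to X^{\mathrm{str}}$ is a quotient of the sum over $v\mid p$ of the modules $H^1(G_{K_v}/I_v,(\mathbb A_v^-)^{I_v})^*$. Let $\gamma_v$ generate the inertia subgroup of $v$ in $\Gamma_K$, and let $\phi_v\in\Gamma_K$ be a Frobenius element. The module in question is the kernel of $\mathbf a_p\phi_v^{-1}-1$ on $\I_K/(\gamma_v-1)$. The decomposition group of $v$ is open in $\Gamma_K$, so $\gamma_v-1$ and $\mathbf a_p\phi_v^{-1}-1$ are linearly independent in $\m/\m^2$. They form a regular sequence in $\R$, and the kernel vanishes after localisation. Hence $X\otimes\R=X^{\mathrm{str}}\otimes\R$, and by \eqref{dualseq} this module embeds in the cokernel of $\mathsf M$.

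Theorem \ref{su} now gives $\ord_{\mathfrak a}\LL\leq\ord_{\mathfrak a}\det\mathsf M$ for every height one prime $\mathfrak a$ of $\R$. Thus $\det\mathsf M=g\cdot\LL$ with $g\in\R$.

Restrict to the cyclotomic line, where \eqref{dualseq} has an exact analogue. Over $\R_{\mathrm{cy}}$ its first term is $X_A^{\mathrm{str}}\oplus X_{A^K}^{\mathrm{str}}$, by Shapiro's lemma. Its middle term is the cokernel of the image $\mathsf M_{\mathrm{cy}}$ of $\mathsf M$. Its last term has length two. Theorem \ref{cyc} and \eqref{factor} give
\[
\ord\det\mathsf M_{\mathrm{cy}}\leq\length X_A^{\mathrm{str}}+\length X_{A^K}^{\mathrm{str}}+2=\ord\LL_{\mathrm{cy}}<\infty .
\]
So the image of $g$ in $\R_{\mathrm{cy}}$ is a unit, and therefore so is $g$.
\end{proof}

\section{Exceptional zero formulae}\label{sec3}

\subsection{Symmetries}

\begin{lemma}\label{sym}
For $x,y\in\exsel^1(V)$ one has
\[
\dia{x,y}_{(\kappa,\lambda)}=-\dia{y,x}_{(\kappa,-\lambda)},\qquad
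\dia{\tau x,\tau y}_{(\kappa,\lambda^\tau)}=\dia{x,y}_{(\kappa,\lambda)} .
\]
If $x$, $y$ and $\lambda$ come from $\Q$ by restriction, then $\dia{x,y}_{(\kappa,\lambda)}$ does not depend on $K$.
\end{lemma}

\begin{proof}
Let $\xi=(\kappa,\lambda)$ and $\xi'=(\kappa,-\lambda)$. The pairing $\pi$ puts $V_\xi$ and $V_{\xi'}$ in duality, with orthogonal local conditions. The Leibniz rule for the resulting cup product gives $\beta_\xi(x)\cup y=x\cup\beta_{\xi'}(y)$. Since $\pi$ is skew-symmetric, the right side equals $-\beta_{\xi'}(y)\cup x$. The second formula is transport of structure. In the last case the value is twice that of the analogous pairing over $\Q$, by the projection formula.
\end{proof}

\subsection{The Tate periods}
For $y\in\exsel^1(V)$ and $v\mid p$, let $y_v$ be the image of $y$ in $H^1(K_v,V^+)=\Q_p^\times\widehat\otimes L$. Let $1+\epsilon\xi_v$ be the character by which $G_{K_v}$ acts on $V_\xi^-$. View $\xi_v$ as a homomorphism $\Q_p^\times\to L$, by local class field theory. If $\xi=(\kappa,\lambda)$, then
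\[
\xi_v=\lambda_v+\kappa\varphi ,
\]
where $\varphi$ is the derivative of the character of $\mathbb T_{\mathbf f}^-$. That character equals $\Theta^{-1}$ on inertia. We normalise the reciprocity map so that $\varphi=\frac12\log$ on $\Z_p^\times$.

The next lemma is the three-variable form of the algebraic exceptional zero formulae of \cite{Ve1,Ve2}.

\begin{lemma}\label{exc}
There are generators $\q_v$ of the lines $\partial H^0(K_v,V^-)$, exchanged by $\tau$, such that
\[
\dia{\q_v,y}_\xi=\xi_v(y_v)\qquad\text{for all $y$ and $\xi$.}
\]
Moreover $\dia{\q_v,\q_{v'}}_\xi=0$ for $v\neq v'$, and $\dia{\q_v,\q_v}_\xi=c_0\,\lambda_v(q_A)$ for a constant $c_0\in L^\times$.
\end{lemma}

\begin{proof}
The map $\partial$ comes from a morphism $C^\bullet(K_v,Y/Y_v^+)[-1]\to\derco(Y)$ in the derived category, natural in $Y$. So it commutes with connecting maps, up to sign. The connecting map of $V_\xi^-$ sends $1\in H^0(K_v,V^-)$ to $\xi_v\in H^1(K_v,V^-)$. Thus $\beta_\xi(\partial1)=\pm\partial\xi_v$.

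By the compatibility of global and local duality, $\partial\xi_v\cup y=\pm\mathrm{inv}_v(\xi_v\cup y_v)$, the local cup product being taken with respect to $\pi:V^-\otimes V^+\cong L(1)$. By local class field theory this is $\xi_v(y_v)$ times a non-zero constant independent of $\xi$ and $y$. Rescaling $\partial1$ gives $\q_\p$. Put $\q_\pb=\tau\q_\p$ and use Lemma \ref{sym}.

The image of $\q_v$ in $H^1(K_{v'},V^+)$ is zero for $v'\neq v$. For $v'=v$ it is a non-zero multiple of the extension class of $V$, say $c_0\,q_A$. Hence $\dia{\q_v,\q_v}_\xi=c_0\,\xi_v(q_A)$. By Lemma \ref{sym} this vanishes when $\lambda=0$, so it equals $c_0\,\lambda_v(q_A)$.
\end{proof}

Define coordinates $(a,b)$ on $\Hom(\Gamma_K,L)\cong L^2$ by
\[
\lambda_\p=a\log,\qquad\lambda_\pb=b\log\qquad\text{on }\Z_p^\times .
\]
The involution $\tau$ exchanges $a$ and $b$. Put $d=c_0\lambda_\p(q_A)$ and $\bar d=c_0\lambda_\pb(q_A)$. These are linear forms in $(a,b)$ exchanged by $\tau$. So there are constants $\delta^\pm\in L$ with
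\begin{equation}\label{delta}
d+\bar d=(a+b)\,\delta^+,\qquad d-\bar d=(a-b)\,\delta^- .
\end{equation}

\begin{lemma}\label{mm}
Both $\delta^+$ and $\delta^-$ are non-zero.
\end{lemma}

\begin{proof}
Take $(a,b)=(1,\pm1)$, so that $\delta^\pm=c_0\lambda_\p(q_A)$. Let $\varpi\in K$ generate a power of $\p$. Global reciprocity gives $\lambda_\p(\varpi)=-\lambda_\pb(\varpi)=\mp\lambda_\p(\tau\varpi)$. So $\lambda_\p$ is the branch of the logarithm which vanishes at the algebraic number $\varpi\cdot(\tau\varpi)^{\pm1}$, of positive valuation. If $\lambda_\p(q_A)=0$, a power of $q_A$ equals a power of that number. But $q_A$ is transcendental \cite{BDGP}.
\end{proof}

\subsection{Eliminating the Tate periods}
The classes $y$ with $\ord_p(y_\p)=\ord_p(y_\pb)=0$ form a $\tau$-stable complement to $L\q_\p\oplus L\q_\pb$. We use \eqref{extended} to identify this complement with $\Sel_p(A/K)\otimes L$, which contains $A(K)\otimes L$. On it define
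\[
z(x)=\log(x_\p),\qquad h(x,y)=\dia{x,y}_{(0,\lambda_0)},\qquad\omega(x,y)=\dia{x,y}_{(1,0)},
\]
where $\lambda_0$ has coordinates $(a,b)=(1,0)$. On points, $z$ is the formal group logarithm at $\p$. It is therefore non-zero on every point of infinite order. By Lemma \ref{sym}, $h$ is symmetric, and $\omega$ is skew-symmetric and $\tau$-invariant.

The restrictions of $z$, $h$ and $\omega$ to $A(\Q)\otimes L$ do not depend on $K$. For $h$, note that on this space $2h$ is the pairing for $(a,b)=(1,1)$, and that the corresponding $\lambda$ comes from $\Q$.

\begin{proposition}\label{schur}
Let $\xi=(\kappa,\lambda)$ be such that $d\bar d\neq0$, and put
\[
\mu=\frac{\kappa^2/4-a^2}{d},\qquad\bar\mu=\frac{\kappa^2/4-b^2}{\bar d}.
\]
Then $\Reg_K(\xi)\neq0$ if and only if the following form on $\Sel_p(A/K)\otimes L$ is non-degenerate:
\[
\Ss(x,y)=a\,h(x,y)+b\,h(\tau x,\tau y)+\kappa\,\omega(x,y)+\mu\,z(x)z(y)+\bar\mu\,z(\tau x)z(\tau y).
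\]
\end{proposition}

\begin{proof}
By linearity in $\xi$ and Lemma \ref{sym}, the first three terms add up to $\dia{x,y}_\xi$. On $L\q_\p\oplus L\q_\pb$ the pairing is diagonal, with entries $d$ and $\bar d$. Lemmas \ref{exc} and \ref{sym} give
\[
\dia{\q_\p,y}_\xi=(a+\kappa/2)\,z(y),\qquad\dia{x,\q_\p}_\xi=(a-\kappa/2)\,z(x).
\]
The same formulae hold at $\pb$, with $b$ and $z\circ\tau$ in place of $a$ and $z$. So $\Ss$ is the Schur complement of the diagonal block, and $\Reg_K(\xi)=d\bar d\det\Ss$ in an adapted basis.
\end{proof}

\section{Heights and transcendence}\label{sec4}

Let $P_1,\dots,P_\rho\in A(\Q)$ be linearly independent over $\Z$. The self-duality of $A$ attaches to $P_i$ an extension $G_i$ of $A$ by $\Gm$, defined over $\Q$. Let $G$ be the fibre product of the $G_i$ over $A$. It is a semi-abelian variety of dimension $\rho+1$.

\subsection{Heights as logarithms}
The Tate uniformisation lifts to a rigid analytic homomorphism $\Phi_i:\Gm^{\mathrm{an}}\to G_i^{\mathrm{an}}$ over $\Q_p$. Indeed, a quotient of theta functions trivialises the pull-back of the $\Gm$-torsor $G_i$, giving a lift with $\Phi_i(1)=1$. The function $\Phi_i(uu')\Phi_i(u)^{-1}\Phi_i(u')^{-1}$ is invertible on $(\Gm^{\mathrm{an}})^2$, so it is a monomial. It equals $1$ when $u=1$ or $u'=1$, hence everywhere.

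The points $(\Phi_i(u)\,t_i)_i$, with $u,t_1,\dots,t_\rho\in1+p\Z_p$, form a compact open subgroup $\mathscr U$ of $G(\Q_p)$. For such a point $g$, put
\[
\log g=(\log u,\log t_1,\dots,\log t_\rho)\in\Q_p^{\rho+1}.
\]
The next statement is a form of the comparison between \neko's heights and those of Mazur and Tate (cf.\ \cite[\S11.3]{Ne}). We need it uniformly in $K$, so we give the proof.

\begin{proposition}\label{logs}
There is a matrix $\Omega\in\mathrm{GL}_{\rho+1}(L)$, independent of $K$, with the following property. For every $R\in A(K)$ there are an integer $m\geq1$ and a point $g\in G(K)\cap\mathscr U$ above $mR$ such that
\[
m\cdot\big(z(R),h(P_1,R),\dots,h(P_\rho,R)\big)=(\log g)\,\Omega .
\]
\end{proposition}

\begin{proof}
Fix $i$, and write $P=P_i$.

\emph{The height as a connecting map.}
Represent $P\in\exsel^1(V)$ by the restriction to $K$ of a cocycle $(x,(x_v^+),(k_v))$ of the Selmer complex over $\Q$, where $\mathrm{res}_v\,x=x_v^+-dk_v$. Let $U=L(1)\oplus V$, with the action
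\[
\gamma(t,e)=\big(\gamma t+\pi(x(\gamma),\gamma e),\ \gamma e\big).
\]
For $v\mid p$, the map $\sigma(e)=(\pi(k_v,e),e)$ is a $G_{K_v}$-equivariant section $V^+\to U$. It is the same for both $v$ and for every $K$, under $K_v=\Q_p$. Give $U$ the local conditions $\sigma(V^+)$, and $L(1)$ the local conditions $0$. The sequence $0\to L(1)\to U\to V\to0$ then has a connecting map
\[
\partial_P:\exsel^1(V)\to H^2_c(G_{K,S},L(1)).
\]
It sends the class of $(y,(y_v^+),(l_v))$ to that of $(x\cup y,\ (k_v\cup y_v^+-x\cup l_v))$. This is the formula for the cup product on Selmer complexes, so $\partial_P(y)=P\cup y$. Since $\beta_{(0,\lambda)}$ is cup product with $\lambda$, we get $\dia{P,y}_{(0,\lambda)}=\pm\lambda\cup\partial_P(y)$.

Suppose that the image of $y$ in $H^1(G_{K,S},V)$ lifts to $\eta\in H^1(G_{K,S},U)$. For $v\in S$, the class $\mathrm{res}_v\,\eta-\sigma(y_v)$ comes from a class $\theta_v\in H^1(K_v,L(1))$; here $y_v=0$ if $v\nmid p$. This class is unique, since $H^0(K_v,V)=0$. By the definition of a connecting map, $\partial_P(y)$ is up to sign the image of $(\theta_v)_v$ in $H^2_c$. Therefore
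\begin{equation}\label{sum}
\dia{P,y}_{(0,\lambda)}=\pm\sum_{v\in S}\lambda_v(\theta_v),
\end{equation}
with a universal sign.

The class of the extension $0\to\Q_p(1)\to V_p(G_i)\to V_p(A)\to0$ corresponds under the Weil pairing to the Kummer class of $\pm P$. So there is an isomorphism $V_p(G_i)\otimes L\cong U$ which is the identity on $V$ and multiplication by some $c_1\in L^\times$ on $L(1)$. The map $\Phi_i$ gives a second equivariant section $\sigma_0:V^+\to U$. The difference $\sigma-\sigma_0$ is an endomorphism of $L(1)$, hence a scalar $\gamma_i\in L$. Neither $c_1$ nor $\gamma_i$ depends on $K$.

\emph{An integral lift.}
Choose a compact open subgroup $\mathscr U_v\subset G_i(K_v)$ for each finite $v$, as follows. For $v\notin S$, take the integral points of the semi-abelian model. For $v\mid p$, take the points $\Phi_i(u)t$ with $u,t\in1+p\Z_p$. For the other $v\in S$, take a pro-$\ell_v$ subgroup, where $\ell_v$ is the residue characteristic.

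Lift $R$ to $g_i\in G_i(K)$. After multiplying both by a positive integer, $R$ lies in the image of $\mathscr U_v$ for every $v$. Then $g_i\in\mathscr U_v\cdot c_v$ for a finite idele $(c_v)$. The group of finite ideles modulo $K^\times\prod_v(\mathscr U_v\cap K_v^\times)$ is finite. After a further multiplication, and after dividing $g_i$ by an element of $K^\times$, we obtain $g_i\in G_i(K)$ which lies above some $mR$ and belongs to every $\mathscr U_v$. We may take the same $m$ for all $i$.

Apply \eqref{sum} to $y=mR$ and $\lambda=\lambda_0$, with $\eta$ the Kummer class of $g_i$. For $v\nmid p$ in $S$ we have $\theta_v=0$, because $\mathscr U_v$ is $p$-divisible. For $v\mid p$ write $g_i=\Phi_i(u_v)t_v$. Then $y_v=u_v$, and $\theta_v=c_1t_v-\gamma_iu_v$ in $\Q_p^\times\widehat\otimes L$, written additively. On units, $\lambda_0$ is the logarithm at $\p$ and zero at $\pb$. Hence
\[
m\,z(R)=\log u_\p,\qquad m\,h(P_i,R)=\pm\big(c_1\log t_\p-\gamma_i\log u_\p\big).
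\]
The point $g=(g_i)_i$ has the required property, with $\Omega$ triangular.
\end{proof}

\subsection{A transcendence estimate}

\begin{proposition}\label{trans}
Let $F\subset\Q_p$ be a number field. Let $g_1,\dots,g_N\in G(F)\cap\mathscr U$, with $N\geq1$, have $\Z$-linearly independent images in $A(F)$. Let $e$ be the dimension of the $\Q_p$-span of the vectors $\log g_j$, and let $\delta=\dim G=\rho+1$. Then
\[
N(\delta-e)\leq2\delta e .
\]
\end{proposition}

\begin{proof}
Embed $G$ in a projective space over $\Q$ as in \cite{Se}, with coordinates $X_0,X_1,\dots$ and $X_0\neq0$ at the origin. Below, $C_1,C_2,\dots$ are positive constants depending only on the embedding, on $F$ and on the $g_j$. We use two known results.
\begin{itemize}
\item[(H)] (Serre \cite{Se}.) The logarithmic Weil height of $\sum b_jg_j$, for $b_j\in\Z$, is at most $C_1(1+\max|b_j|)^2$.
\item[(Z)] (Masser--W\"ustholz \cite{MW}, Philippon \cite[Th\'eor\`eme 2.1]{Ph}.) Let $\Sigma\subset G(\overline\Q)$ be a finite set containing $0$, and let $\Sigma(\delta)$ be the set of sums of $\delta$ of its elements. Suppose that a form of degree $D$ vanishes on $\Sigma(\delta)$ but not on $G$. Then there is a connected algebraic subgroup $G'\neq G$ such that $\Sigma$ meets at most $C_2D^\delta$ cosets of $G'$.
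\end{itemize}

Every connected subgroup $G'\neq G$ lies in the torus $\Gm^\rho$. Otherwise $G'$ maps onto $A$, so $G'\cap\Gm^\rho$ has dimension less than $\rho$ and is killed by a non-trivial character $(n_i)$. The image of $G'$ then splits the push-out of $G$ along this character. This means that $\sum n_iP_i=0$, which is false.

Let $E$ be the span of the vectors $\log g_j$; note that $e\geq1$. The functions $X_i/X_0$ are analytic near the origin of $\mathscr U$. Choose coordinates $Z_1,\dots,Z_e$ on $E$ with respect to a basis of sufficiently small vectors, and multiply $X_1,X_2,\dots$ by a power of $p$. Then the restrictions of the $X_i/X_0$ to $E$ lie in $\Z_p\llbracket Z_1,\dots,Z_e\rrbracket$. After multiplying the $g_j$ by a power of $p$, we may assume that their logarithms have coordinates in $p\Z_p$.

Let $D$ be a large integer and $B=\lceil(C_2D^\delta)^{1/N}\rceil$. Put
\[
\Sigma=\Big\{\sum b_jg_j:\ 0\leq b_j\leq B\Big\}.
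\]
Its image in $A$ has $(B+1)^N>C_2D^\delta$ elements. By (Z) and the description of the subgroups, a form of degree $D$ which vanishes on $\Sigma(\delta)$ vanishes on $G$. Choose monomials $M_1,\dots,M_\nu$ which form a basis of the forms of degree $D$ modulo those vanishing on $G$. Then $\nu$ grows like a positive multiple of $D^\delta$, and there are $x_1,\dots,x_\nu\in\Sigma(\delta)$ with
\[
\Delta=\det\big((M_i/X_0^D)(x_j)\big)\in F^\times .
\]

Each $M_i/X_0^D$ lies in $\Z_p\llbracket Z_1,\dots,Z_e\rrbracket$. Expand $\Delta$ by multilinearity in the rows. Only the terms which use $\nu$ distinct monomials in the $Z$'s survive. The degrees of $\nu$ distinct monomials in $e$ variables add up to at least $C_3\nu^{1+1/e}$. The coordinates of the $x_j$ are divisible by $p$, so
\[
\ord_p\Delta\geq C_3\,\nu^{1+1/e}.
\]

At any place $w$ of $F$, the number $|\Delta|_w$ is at most $\prod_j\max_i|(X_i/X_0)(x_j)|_w^D$, times $\nu!$ if $w$ is archimedean. The product formula and (H) give
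\[
\ord_p\Delta\leq C_4\,\nu\,(\log\nu+DB^2).
\]
Comparing the two bounds yields $D^{\delta/e}\leq C_5D^{1+2\delta/N}$ for all large $D$. Hence $\delta/e\leq1+2\delta/N$, which is the assertion.
\end{proof}

\subsection{Two consequences in rank three}
Suppose now that $A(\Q)$ has rank three, and put $\PP=A(\Q)\otimes L$. For each admissible $K$, choose a point $R_K\in A(K)$ of infinite order with $\tau R_K=-R_K$.

\begin{cor}\label{cons}
\leavevmode
\begin{itemize}
\item[(i)] The form $h$ on $\PP$ is not a multiple of $z\otimes z$.
\item[(ii)] For every non-zero $w\in\PP$, at most $24$ admissible fields $K$ satisfy $h(w,R_K)=0$.
\end{itemize}
\end{cor}

\begin{proof}
Here $\rho=3$ and $\delta=4$. Consider independent points $R_1,\dots,R_N$, each defined over some admissible field. The compositum of these fields lies in $\Q_p$. Let $e$ be the rank of the matrix with rows
\[
\big(z(R_j),h(P_1,R_j),h(P_2,R_j),h(P_3,R_j)\big).
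\]
Since $\Omega$ does not depend on the field, $e$ is also the rank of the logarithms of the lifts given by Proposition \ref{logs}. Proposition \ref{trans} yields $N(4-e)\leq8e$.

(i) Take $R_j=P_j$, so that $N=3$. If $h$ were a multiple of $z\otimes z$, we would have $e=1$, and so $9\leq8$.

(ii) Take the points $R_K$ for $N$ distinct fields with $h(w,R_K)=0$. They are independent, because $G_\Q$ acts on them through distinct characters. The relations $h(w,R_K)=0$ give $e\leq3$, whence $N\leq24$.
\end{proof}

\section{Proof of the main result}\label{sec5}

\subsection{Non-vanishing of the regulator}

\begin{proposition}\label{nondeg}
Suppose that $\rank_\Z A(\Q)=3$ and that $\sha(A/\Q)_{p^\infty}$ is finite. There is a non-zero $w\in\PP$, independent of $K$, such that $\Reg_K\neq0$ for every admissible $K$ with $h(w,R_K)\neq0$.
\end{proposition}

\begin{proof}
Write $R=R_K$. By hypothesis $\Sel_p(A/K)\otimes L=\PP\oplus LR$. Since $\omega$ is $\tau$-invariant, $\omega(\PP,R)=0$. For $P\in\PP$, the form of Proposition \ref{schur} is therefore given by
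\begin{align*}
\Ss|_\PP&=(a+b)\,h+\kappa\,\omega+(\mu+\bar\mu)\,z\otimes z,\\
\Ss(P,R)=\Ss(R,P)&=(a-b)\,h(P,R)+(\mu-\bar\mu)\,z(P)z(R),\\
\Ss(R,R)&=(a+b)\,h(R,R)+(\mu+\bar\mu)\,z(R)^2 .
\end{align*}
It is enough to find one triple $(\kappa,a,b)$ with $d\bar d\neq0$ and $\det\Ss\neq0$. Let
\[
F(X)=\det\big((h+X\,z\otimes z)|_\PP\big),
\]
a polynomial of degree at most one. We distinguish three cases. Which case occurs depends only on the restrictions of $z$, $h$ and $\omega$ to $\PP$. The same is true of the vector $w$ we choose, which is thus independent of $K$.

\smallskip
\emph{Case 1: $\omega|_\PP\neq0$.}
A non-zero skew-symmetric form on a three-dimensional space has a one-dimensional radical. Let $w$ span it, and complete $w$ to a basis $Q_1,Q_2,w$ with $\omega(Q_1,Q_2)=1$. Take $(\kappa,a,b)=(2,1,-1)$. By \eqref{delta} and Lemma \ref{mm}, $d=-\bar d=\delta^-\neq0$. Moreover $\mu=\bar\mu=0$. In the basis $Q_1,Q_2,w,R$,
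\[
\Ss=2\begin{pmatrix}
0&1&0&h(Q_1,R)\\
-1&0&0&h(Q_2,R)\\
0&0&0&h(w,R)\\
h(Q_1,R)&h(Q_2,R)&h(w,R)&0
\end{pmatrix}.
\]
Its determinant is $-16\,h(w,R)^2\neq0$.

\smallskip
\emph{Case 2: $\omega|_\PP=0$ and $F\neq0$.}
Here any $w$ will do. Take $a=b=1$. Then $d=\bar d=\delta^+\neq0$ and $\mu=\bar\mu=(\kappa^2/4-1)/\delta^+$. The spaces $\PP$ and $LR$ are orthogonal, and
\[
\det\Ss=16\,F(\mu)\,\big(h(R,R)+\mu\,z(R)^2\big).
\]
Since $z(R)\neq0$, this is a non-zero polynomial in $\mu$. So it is non-zero for all but finitely many $\kappa$.

\smallskip
\emph{Case 3: $\omega|_\PP=0$ and $F=0$.}
Let $\mathscr N\subset\PP$ be the kernel of $z$, which is a plane. Choose $P\in\PP$ with $z(P)=1$. We claim that some non-zero $w\in\mathscr N$ satisfies $h(w,\PP)=0$.

In a basis adapted to $\PP=\mathscr N\oplus LP$, the coefficient of $X$ in $F$ is $\det(h|_{\mathscr N})$. So $\mathscr N$ has a basis $w_0,w_1$ with $h(w_0,\mathscr N)=0$. In the basis $w_0,w_1,P$ one finds
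\[
0=F(X)=-h(w_0,P)^2\,h(w_1,w_1).
\]
If $h(w_0,P)=0$, take $w=w_0$. Otherwise $h$ vanishes on $\mathscr N\times\mathscr N$, and we take for $w$ a non-zero vector of $\mathscr N$ orthogonal to $P$. This proves the claim.

Complete $w$ to a basis $Q,w$ of $\mathscr N$. The determinant of $h+X\,z\otimes z$ on $LQ\oplus LP$ is
\[
F_1(X)=h(Q,Q)\big(h(P,P)+X\big)-h(Q,P)^2 .
\]
If $F_1=0$, then $h(Q,Q)=h(Q,P)=0$. It follows that $h(\mathscr N,\PP)=0$, so $h=h(P,P)\,z\otimes z$ on $\PP$. This contradicts Corollary \ref{cons}(i). Hence $F_1\neq0$.

By Lemma \ref{mm}, the linear forms $d$ and $\bar d$ are non-zero. Choose $(a,b)$ with $a\neq\pm b$ and $d\bar d\neq0$. In the basis $Q,P,w,R$, the row and the column of $w$ each have a single non-zero entry, namely $\Ss(w,R)=(a-b)\,h(w,R)$. Therefore
\[
\det\Ss=-(a-b)^2\,h(w,R)^2\,(a+b)^2\,F_1\Big(\frac{\mu+\bar\mu}{a+b}\Big).
\]
By \eqref{delta}, $\mu+\bar\mu$ is a quadratic polynomial in $\kappa$ with leading coefficient $(a+b)\delta^+/4d\bar d\neq0$. So $\det\Ss\neq0$ for all but finitely many $\kappa$.
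\end{proof}

\subsection{Proof of Theorem A}
The hypotheses give $\dim\Sel_p(A/\Q)=3$. By the $p$-parity theorem \cite{Ne,DD}, $A$ has root number $-1$. Let $K$ be an imaginary quadratic field satisfying the first two conditions of admissibility. Its quadratic character takes the value $+1$ at $-N_A$, so $A^K$ also has root number $-1$. By the theorem of Friedberg and Hoffstein \cite[Theorem B]{FH}, infinitely many such fields have $L'(A^K/\Q,1)\neq0$. So there are infinitely many admissible fields.

Let $K$ be admissible. By \eqref{n}, $n=6$, and $\exsel^1(V)$ is the extended Mordell--Weil group of $A/K$ tensored with $L$. Proposition \ref{nondeg} and Corollary \ref{cons}(ii) show that $\Reg_K\neq0$, apart from at most $24$ fields $K$. Whenever $\Reg_K\neq0$, Proposition \ref{leading} gives
\[
\LL\in\m^6,\qquad\LL\equiv c\cdot\Reg_K\not\equiv0\bmod\m^7 .
\]
This is the assertion of Theorem A.\qed

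\subsection{Proof of Theorem B}
Theorem A shows that (a) implies (c), and (c) clearly implies (b). Assume (b). Proposition \ref{leading} and \eqref{n} give $\dim\Sel_p(A/\Q)\leq3$. This dimension is the rank of $A(\Q)$ plus the corank of $\sha(A/\Q)_{p^\infty}$. Since the rank is at least three, (a) follows.\qed

\end{document}
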